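# Generic corners of matrix spaces and the classification of compressible operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebra generated by a generic compression of any space of complex matrices that is not contained in the span of the identity and one other matrix. The main step is a Bertini-type theorem: a generic compression has no invariant subspaces other than those it inherits. This gives an exact criterion for a space to have an irreducible $k\times k$ corner. When the criterion holds, the Lie algebra generated by almost every such corner contains $\mathfrak{sl}_k$. We also classify the weak\*-closed operator algebras, unital or not, all of whose corners are algebras. It follows that projection and idempotent compressibility coincide for all matrix algebras and all weak\*-closed operator algebras, answering questions of Cramer.

## 1. Introduction

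### 1.1. Previous results

An algebra $\mathcal A$ of operators is *projection compressible* if $P\mathcal AP$ is an algebra for every orthogonal projection $P$. It is *idempotent compressible* if the same holds for every bounded idempotent.

Cramer, Marcoux and Radjavi [3] classified the unital algebras with these properties in $M_3(\mathbb C)$. Cramer [2] did so in $M_n(\mathbb C)$ for $n\ge4$. Their case-by-case analysis shows that the two properties agree for unital matrix algebras. The basic examples are the *LR-algebras* $PM_nQ$. Section 7.2 of [2] leaves three problems.

1. Do the two properties agree for non-unital algebras?
2. What happens in infinite dimensions, and do finite-rank corners detect compressibility?
3. Is there an intrinsic explanation of the equivalence?

Behind these lies a more basic question: **what does a corner of an arbitrary set of matrices generate?** The closest results I know come from quantum control. Burgarth et al. [1] showed that almost every pair of commuting Hamiltonians on a system of qubits generates the full special unitary Lie algebra after compression to half the dimension. Orsucci et al. [5] constructed commuting examples for which corank one suffices. These results concern particular or generic families. They give no criterion for a prescribed family.

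### 1.2. Generic corners

Let $V=\mathbb C^n$, $0<k<n$ and $d=n-k$. An idempotent $E$ of rank $k$ is determined by $U=\operatorname{ran}E$ and $K=\ker E$. These idempotents form an irreducible variety of dimension $2kd$.

A statement holds for *generic* $E$ if it holds on a nonempty Zariski-open set. It then holds for almost every orthogonal projection of rank $k$. Indeed, the unitary group is Zariski dense in $GL_n$, and a nonzero real-analytic function on it has a null zero set.

Write $T_E=ET|_U\in\operatorname{End}U$. For a linear space $\mathcal S\subseteq\operatorname{End}V$, let $\operatorname{alg}\mathcal S$ be the algebra it generates, with no unit adjoined. Let $\operatorname{Lie}\mathcal S$ be the Lie algebra it generates. Let $N$ be the largest $\mathcal S$-invariant subspace of $U$, and let $R$ be the smallest $\mathcal S$-invariant subspace containing $K$. Define the LR-algebra
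$$J_E=\{T\in\operatorname{End}U:\ TN=0,\ TU\subseteq R\cap U\}.$$

**Theorem A.** *Suppose $\dim(\mathcal S+\mathbb CI)\ge3$. For generic $E$ of rank $k$:*

*(a) If $Z\subseteq U$ is $\mathcal S_E$-invariant, then $Z$ or $Z+K$ is $\mathcal S$-invariant.*

*(b) $\operatorname{alg}(\mathcal S_E)=(\operatorname{alg}\mathcal S)_E+J_E$.*

*(c) $\operatorname{Lie}(\mathcal S_E)$ contains every traceless element of $J_E$.*

If the hypothesis fails, every corner lies in the span of the identity and one matrix, so it is commutative. Part (b) explains why LR-algebras occur in [2, 3]. Under the hypothesis, a generic corner of an algebra is an algebra exactly when it contains $J_E$.

**Corollary 1.** *Let $\mathcal S\subseteq\operatorname{End}V$ be any linear space and let $2\le k<n$. The following are equivalent.*

*(i) $\mathcal S_E$ is irreducible for some $E$ of rank $k$.*

*(ii) $\operatorname{Lie}(\mathcal S_E)\supseteq\mathfrak{sl}(U)$ for generic $E$ of rank $k$.*

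*(iii) $\dim(\mathcal S+\mathbb CI)\ge3$, and each of $V$ and $V^*$ can be generated by $n-k$ vectors as a module over $\operatorname{alg}\mathcal S+\mathbb CI$.*

In particular, an irreducible set of matrices has irreducible corners of every size. For Hermitian matrices we obtain the following exact criterion for the phenomenon found in [1, 5].

**Corollary 2.** *Let $H_1,\dots,H_r$ be Hermitian $n\times n$ matrices generating, up to unitary equivalence, the unital algebra $\bigoplus_jM_{n_j}\otimes I_{m_j}$. Let $2\le k<n$. Suppose that*
$$\dim\operatorname{span}(I,H_1,\dots,H_r)\ge3\quad\text{and}\quad m_j\le(n-k)n_j\ \text{ for all }j.$$
*Then the matrices $iPH_lP$ generate a real Lie algebra containing $\mathfrak{su}(k)$ for almost every orthogonal projection $P$ of rank $k$. If either condition fails, they do so for no such $P$.*

### 1.3. Compressible algebras

Let $H$ be a complex Hilbert space and $\mathcal B=B(H)$. For closed subspaces $X,Y$ put
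$$J(X,Y)=\{T\in\mathcal B:TX=0,\ TH\subseteq Y\},$$
$$\mathcal U(X,Y)=\{T\in\mathcal B:(T-\alpha)X=0\text{ and }(T-\beta)H\subseteq Y\text{ for some }\alpha,\beta\in\mathbb C\}.$$
Call an algebra $\mathcal A$ **standard** if $J(X,Y)\subseteq\mathcal A\subseteq\mathcal U(X,Y)$ for some $X,Y$. With $J=J(X,Y)$, the standard algebras are $J$ and $J+\mathbb CI$, together with
$$J+\mathbb CP_X,\qquad J+\mathbb CP_{Y^\perp},\qquad J+\mathbb CP_X+\mathbb CP_{Y^\perp}$$
when $X\subseteq Y$. Here $P_X$ is the orthogonal projection onto $X$.

For $\dim Y=2$ and a unital algebra $\mathcal D\subseteq\operatorname{End}Y$, put
$$\mathcal E(Y,\mathcal D)=\{T\in\mathcal B:TH\subseteq Y,\ T|_Y\in\mathcal D\}.$$
Call $\mathcal A$ **exceptional** if $\mathcal A$ or $\mathcal A^*$ equals $\mathcal E(Y,\mathcal D)$ or $\mathcal E(Y,\mathcal D)+\mathbb CI$ with $\dim\mathcal D=2$.

**Theorem B.** *Let $\dim H\ge3$ and let $\mathcal A\subseteq\mathcal B$ be a weak\*-closed algebra. If $\dim H=3$, assume $I\notin\mathcal A$. The following are equivalent.*

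*(1) $P_{u^\perp}\mathcal AP_{u^\perp}$ is an algebra for all $u$ in some nonempty open set $\Omega\subseteq H\setminus\{0\}$.*

*(2) $\mathcal A$ is projection compressible.*

*(3) $\mathcal A$ is idempotent compressible.*

*(4) $\mathcal At\mathcal A\subseteq\mathcal A+t\mathcal B+\mathcal Bt$ for every $t\in\mathcal B$.*

*(5) $\mathcal A$ is standard or exceptional.*

*If $\mathcal A$ is closed in the weak operator topology (WOT), they are also equivalent to:*

*(6) $P\mathcal AP$ is an algebra for every finite-rank orthogonal projection $P$.*

Conditions (2) and (3) hold trivially when $\dim H\le2$. They are equivalent for unital subalgebras of $M_3$ by [3, Theorem 6.0.1]. Hence:

**Corollary 3.** *Projection and idempotent compressibility coincide for every subalgebra of $M_n(\mathbb C)$, and for every weak\*-closed algebra on any complex Hilbert space.*

This settles problem 1. Theorem B answers problem 2 for weakly closed algebras. For problem 3, condition (4) is a similarity-invariant characterization that mentions neither projections nor idempotents, although our proof reaches it through the classification. We do not classify norm-closed algebras; §3.5 shows that finite-rank corners do not suffice there.

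The proof of Theorem B uses neither Theorem A nor the classifications in [2, 3]. In particular, it gives a short new proof of the main theorem of [2].

## 2. Proof of Theorem A

We use the pole placement theorem of linear control theory, in transposed form [7], [6, §5.1]:

> Let $a\in\operatorname{End}W$ and $c\in\operatorname{Hom}(W,W')$, where $W,W'$ are finite-dimensional complex spaces. If $\ker c$ contains no nonzero $a$-invariant subspace, then every monic polynomial of degree $\dim W$ is the characteristic polynomial of $a+\xi c$ for some $\xi\in\operatorname{Hom}(W',W)$.

In this section, linear functionals are written as row vectors.

Fix $A\in\operatorname{End}V$. Call an eigenvalue of $A_E$ *new* if it is not in $\sigma(A)$. Write $U=F\oplus G$, where $G$ is the sum of the generalized eigenspaces of $A_E$ for the new eigenvalues and $F$ is the sum of the others.

**Lemma 2.1.** *Let $A$ be nonscalar. For generic $E$:*

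*(i) $F$ and $G+K$ are $A$-invariant, and $G\ne0$.*

*(ii) Every new eigenvalue $\lambda$ is nonzero and algebraically simple, and*
$$2\lambda\ne\nu+\nu',\qquad\lambda+\nu''\ne\nu+\nu'\qquad\text{for all }\nu,\nu',\nu''\in\sigma(A_E)\setminus\{\lambda\}.$$

*Proof.* Fix $U$ and an idempotent $E_0$ with range $U$. Let $q:V\to V/U$ be the quotient map. The idempotents with range $U$ are $E=E_0+\xi q$ with $\xi\in\operatorname{Hom}(V/U,U)$. For these,
$$A_E=A_{E_0}+\xi c,\qquad c=qA|_U.$$

Let $F_0$ be the largest $A$-invariant subspace of $U$. It is also the largest $A_{E_0}$-invariant subspace of $\ker c$, and $A_E=A$ on it. By pole placement, the eigenvalues of $A_E$ on $U/F_0$ can be prescribed arbitrarily.

Choose them linearly independent over $\mathbb Q$ modulo the rational span of $\sigma(A)$. Then they are distinct, avoid $\sigma(A)\cup\{0\}$, and satisfy the inequalities in (ii). These finitely many inequalities amount to the nonvanishing of a symmetric polynomial in those eigenvalues, hence of a polynomial in $\xi$. Whenever they hold, $F=F_0$.

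So the set of $E$ for which (ii) holds and $AF\subseteq F$ is dense in each fibre of $E\mapsto U$, and is therefore dense. It is constructible by Chevalley's theorem, so it contains a nonempty Zariski-open set.

Now apply this to $A^{\mathsf T}$ and $E^{\mathsf T}$. The space $F$ for that pair is the annihilator of $G+K$. Thus $G+K$ is $A$-invariant for generic $E$.

Finally, $G=0$ would make $U=F$ invariant under $A$. This is a proper closed condition on $U$, because $A$ is nonscalar. ∎

The next lemma says that a second matrix connects any two new eigenvectors.

**Lemma 2.2.** *Let $I,A,B$ be linearly independent. For generic $E$ the following holds. If $\lambda\ne\mu$ are new eigenvalues of $A_E$, and $0\ne x\in U$ and $0\ne y\in U^*$ satisfy $A_Ex=\lambda x$ and $yA_E=\mu y$, then $yB_Ex\ne0$.*

*Proof.* If $k=1$, or if $A-\gamma I$ has rank one for some $\gamma$, there is at most one new eigenvalue and nothing to prove. So assume that $k\ge2$ and that the union $\Sigma$ of the eigenspaces of $A$ has codimension at least two.

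There is an $x\notin\Sigma$ with $Bx\notin\operatorname{span}(x,Ax)$. Otherwise
$$Bx=p(x)x+q(x)Ax\qquad(x\notin\Sigma),$$
where $p,q$ are uniquely determined, holomorphic, and invariant under scaling. Holomorphic functions extend across analytic sets of codimension at least two. Continuity at $0$ then makes $p,q$ constant, contrary to the independence of $I,A,B$.

Consider
$$\mathcal Z=\{([x],[y])\in\mathbb PV\times\mathbb PV^*:\ x\notin\Sigma,\ yx=yAx=0\}.$$
This is a $\mathbb P^{n-3}$-bundle over an open subset of $\mathbb PV$, so it is irreducible of dimension $2n-4$. By the preceding paragraph, its closed subset $\mathcal Z_0=\{yBx=0\}$ is proper. Hence $\dim\mathcal Z_0\le2n-5$.

Let $\mathcal T$ be the variety of tuples $([x],[y],\lambda,\mu,U,K)$ such that $([x],[y])\in\mathcal Z_0$, $\lambda,\mu\notin\sigma(A)$, $\dim U=k$, $\dim K=d$, and
$$x\in U\subseteq\ker\big(y(A-\mu)\big),\qquad(A-\lambda)x\in K\subseteq\ker y.\tag{2.1}$$
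All the vectors and functionals in (2.1) are nonzero. Given the first four coordinates, each of $U$ and $K$ therefore ranges over a Grassmannian of dimension $(k-1)(d-1)$. Thus
$$\dim\mathcal T\le(2n-5)+2+2(k-1)(d-1)=2kd-1.$$

Suppose $E$ violates the conclusion, with data $\lambda,\mu,x,y$. Extend $y$ by zero on $K$. Then (2.1) holds and $yBx=0$. Also $yx=yAx=0$ because $\lambda\ne\mu$, and $x\notin\Sigma$ because $\lambda$ is new. So $(U,K)$ lies in the image of $\mathcal T$, whose closure has dimension less than $2kd$. ∎

**Proof of (a).** Let $r=\dim\mathcal S$. Choose nonscalar $A_1,\dots,A_{2r-1}\in\mathcal S$, any $r$ of which form a basis. For each $i$, choose $B_i\in\mathcal S$ with $I,A_i,B_i$ independent. For the rest of the proof, let $E$ satisfy both lemmas for all these pairs. Let $U=F_i\oplus G_i$ be the decomposition belonging to $A_i$.

Let $Z$ be $\mathcal S_E$-invariant and fix $i$. Either $Z\subseteq F_i$, or $Z$ contains an eigenvector of $(A_i)_E$ for a new eigenvalue. In the second case, apply $(B_i)_E$ to that vector and then the spectral idempotents of $(A_i)_E$. Lemma 2.2 gives $Z\supseteq G_i$. So there are two alternatives.

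- If $Z\subseteq F_i$, then $A_iZ\subseteq U$, and so $A_iZ=(A_i)_EZ\subseteq Z$.
- If $Z\supseteq G_i$, then $A_iK\subseteq G_i+K\subseteq Z+K$. Also $A_iZ\subseteq(A_i)_EZ+K$. So $Z+K$ is $A_i$-invariant.

One alternative holds for at least $r$ indices, and the corresponding $A_i$ span $\mathcal S$. ∎

In particular,
$$\text{every }\mathcal S_E\text{-invariant subspace is contained in }N\text{ or contains }R\cap U.\tag{2.2}$$

**Proof of (c).** We split the Lie algebra using the spectrum of one adjoint operator, a device going back to Kuranishi [4].

Put $A=A_1$, $a=A_E$ and $\mathfrak g=\operatorname{Lie}(\mathcal S_E)$. Let $\lambda$ be a new eigenvalue of $a$. Write its spectral idempotent as $e=xy$, where $x\in U$, $y\in U^*$ and $yx=1$. Since $(A-\lambda)x\in K$ and $(A-\lambda)^{-1}$ is a polynomial in $A$, we have $x\in R\cap U$. Since $\lambda$ is new, $x\notin N$.

The space $\operatorname{End}U$ is the direct sum of the $\operatorname{ad}a$-invariant subspaces
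$$\{xw:wx=0\},\qquad\{zy:yz=0\},\qquad\{g:ge=eg\}.$$
The eigenvalues of $\operatorname{ad}a$ on them have, respectively, the forms
$$\lambda-\nu,\qquad\nu-\lambda,\qquad0\text{ or }\nu-\nu',$$
with $\nu,\nu'\in\sigma(a)\setminus\{\lambda\}$. These three sets are disjoint by Lemma 2.1(ii). Therefore
$$\mathfrak g=xW\oplus Zy\oplus\mathfrak g_0,$$
where $W\subseteq U^*$ annihilates $x$, $Z\subseteq\ker y$, and $\mathfrak g_0$ commutes with $e$.

For $g\in\mathfrak g_0$ we have $gx=\gamma x$ and $yg=\gamma y$ for some $\gamma$. The identity $[g,zy]=(gz-\gamma z)y$ shows that $gZ\subseteq Z$. Hence $\mathbb Cx+Z$ is $\mathfrak g$-invariant. It is not contained in $N$, so it contains $R\cap U$ by (2.2).

In the same way, $\mathbb Cy+W$ is invariant under right multiplication by $\mathfrak g$. Its annihilator in $U$ is $\mathfrak g$-invariant and does not contain $x$, so it lies in $N$ by (2.2). Thus $\mathbb Cy+W$ contains every functional on $U$ that vanishes on $N$.

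It follows that $J_E$ lies in the span of $e$ and the operators $xw$, $zy$, $zw$, for $z\in Z$ and $w\in W$. Since $[zy,xw]=zw-(wz)e$, we get
$$J_E\subseteq\big(\mathfrak g\cap\mathfrak{sl}(U)\big)+\mathbb Ce.\tag{2.3}$$
Taking traces gives (c). ∎

**Proof of (b).** As $\lambda\ne0$, the idempotent $e$ is a polynomial in $a$ without constant term. So (2.3) gives $J_E\subseteq\operatorname{alg}(\mathcal S_E)$.

Both $N$ and $R$ are invariant under $\mathcal S$ and under $E$. Moreover, $E$ acts as the identity on $N$ and on $V/R$. Therefore
$$(T_1)_E\cdots(T_m)_E-(T_1\cdots T_m)_E\in J_E\qquad(T_1,\dots,T_m\in\mathcal S).$$
These two facts give both inclusions in (b). ∎

**Proof of Corollary 1.** The submodule of $V$ generated by $K$ is $R$. The submodule of $V^*$ generated by the annihilator of $U$ is the annihilator of $N$. Both generating spaces have dimension $d$, and generating a module is a Zariski-open condition. So (iii) gives $R=V$ and $N=0$ for generic $E$, and Theorem A(c) gives (ii). Clearly (ii) implies (i).

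Assume (i). An irreducible corner of size at least two is noncommutative, so $\dim(\mathcal S+\mathbb CI)\ge3$. By Burnside's theorem, irreducibility is a Zariski-open condition. We may therefore choose $E$ such that $\mathcal S_E$ is irreducible and neither $U$ nor $K$ is $\mathcal S$-invariant. Then $N\ne U$ and $R\cap U\ne0$. Both spaces are $\mathcal S_E$-invariant, so $N=0$ and $R=V$. This gives (iii). ∎

**Proof of Corollary 2.** The free module of rank $d$ over $\bigoplus_jM_{n_j}$ contains the $j$th simple module $dn_j$ times. So $V$, and likewise $V^*$, is generated by $d$ vectors exactly when $m_j\le dn_j$ for all $j$. A real Lie subalgebra of $\mathfrak u(k)$ contains $\mathfrak{su}(k)$ exactly when its complexification contains $\mathfrak{sl}_k$. Apply Corollary 1. ∎

## 3. Proof of Theorem B

Write $(x\otimes y)h=\langle h,y\rangle x$ and $\widetilde{\mathcal A}=\mathcal A+\mathbb CI$. Let $[M]$ denote the closed span of $M$. Invariant subspaces are understood to be closed. All six conditions are unchanged on replacing $\mathcal A$ by $\mathcal A^*$.

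### 3.1. The implications (5) ⇒ (4) ⇒ (3) ⇒ (2) ⇒ (1)

Assume (5). We show that for $a,b\in\mathcal A$ and $t\in\mathcal B$ there is $c\in\mathcal A$ with
$$c-atb\in t\mathcal B+\mathcal Bt,\qquad\|c\|\le16\|a\|\|t\|\|b\|.\tag{3.1}$$

If $\mathcal A$ is standard, choose scalars $|\beta|\le\|a\|$ and $|\alpha|\le\|b\|$ with $(a-\beta)H\subseteq Y$ and $(b-\alpha)X=0$. Take $c=(a-\beta)t(b-\alpha)\in J(X,Y)$.

Suppose $\mathcal A$ is $\mathcal E=\mathcal E(Y,\mathcal D)$ or $\mathcal E+\mathbb CI$. Subtract scalars from $a,b$ to obtain $a',b'\in\mathcal E$. This at most doubles their norms. Put $p=a't|_Y$ and $s=b'|_Y$, and take
$$c=a'tb'+(b'-\operatorname{tr}s)\,a't.$$
Then $cH\subseteq Y$. The polarized Cayley–Hamilton identity for $2\times2$ matrices gives
$$c|_Y=ps+sp-(\operatorname{tr}s)p=(\operatorname{tr}p)s+\big(\operatorname{tr}(ps)-\operatorname{tr}p\operatorname{tr}s\big)I_Y\in\mathcal D.$$
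So $c\in\mathcal E$, and (3.1) holds. This proves (4).

Given (4) and an idempotent $E$, take $t=I-E$. There is $c\in\mathcal A$ with $EatbE=EcE$, and then $EaEbE=E(ab-c)E$. This proves (3). The implications (3) ⇒ (2) ⇒ (1) are trivial.

### 3.2. Preliminaries for (1) ⇒ (5)

Assume (1). For $a,b\in\widetilde{\mathcal A}$ and $u\in\Omega$ there is $c\in\mathcal A$ with
$$\langle cx,y\rangle=\langle bx,u\rangle\langle au,y\rangle\qquad\text{for all }x,y\perp u.\tag{3.2}$$
Indeed, with $P=P_{u^\perp}$, this says $PcP=Pa(u\otimes u)bP$. The right side is unchanged by adding scalars to $a$ and $b$. For $a,b\in\mathcal A$ it equals $\|u\|^2(PabP-PaPbP)$, which lies in $P\mathcal AP$. Note that $c$ has rank at most three.

By a *typical* $u$ we mean a point of $\Omega$ outside finitely many closed nowhere dense sets, determined by the context. Such points form a nonempty open set. We use three elementary facts.

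**(F1)** If $Z$ is invariant under $b$ and $b|_Z$ is nonscalar, then for typical $u$ there is $x\in Z\cap u^\perp$ with $\langle bx,u\rangle\ne0$.

Indeed, failure means that $v=P_Zu$ satisfies $(b|_Z)^*v\in\mathbb Cv$. For a nonscalar operator, the set of such $v$ is closed and nowhere dense.

**(F2)** Suppose $tH\subseteq Y$, $u\notin Y$ and $P_{u^\perp}tP_{u^\perp}=0$. Then $t=z\otimes u$ for some $z\in Y$. If $t$ also kills a vector not orthogonal to $u$, then $t=0$.

This holds because $t(u^\perp)\subseteq Y\cap\mathbb Cu=0$.

**(F3)** If $a(u\otimes u)b$ lies in a linear space for all $u$ in a nonempty open set, then so does $av\otimes b^*w$ for all $v,w$. A weak\*-closed linear space containing $y\otimes x$ for all $y$ in a total subset of $Y$ and all $x$ in a total subset of $X^\perp$ contains $J(X,Y)$.

The first assertion is polarization. The second follows from the weak\* density of finite-rank operators.

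The last assertion of the next lemma corresponds to [2, Theorem 3.0.1].

**Lemma 3.1.** *Let $Z$ be $\mathcal A$-invariant and $W$ be $\mathcal A^*$-invariant. Suppose that neither $\mathcal A|_Z$ nor $\mathcal A^*|_W$ consists of scalars. Then $\langle cZ,W\rangle\ne0$ for some finite-rank $c\in\mathcal A$. Consequently, for every invariant subspace $Z$, the algebra $\mathcal A$ acts by scalars on $Z$ or on $H/Z$.*

*Proof.* Choose $a,b\in\mathcal A$ with $b|_Z$ and $a^*|_W$ nonscalar. For typical $u$, (F1) gives $x\in Z\cap u^\perp$ and $y\in W\cap u^\perp$ with $\langle bx,u\rangle\langle au,y\rangle\ne0$. Apply (3.2). For the last assertion, take $W=Z^\perp$. ∎

Call $\mathcal A$ **thin** if it acts by scalars on $H/Y$ for some invariant subspace $Y$ with $\dim Y\le2$.

**Lemma 3.2.** *If $\dim H=3$ and $I\notin\mathcal A$, then $[\mathcal AH]\ne H$ or $[\mathcal A^*H]\ne H$. In particular, $\mathcal A$ or $\mathcal A^*$ is thin.*

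*Proof.* The one-dimensional module $\widetilde{\mathcal A}/\mathcal A$ is a composition factor of the faithful $\widetilde{\mathcal A}$-module $H$. If the conclusion fails, it is isomorphic to neither the first nor the last factor of a composition series. The series is then $0\subset Z_1\subset Z_2\subset H$, where $\mathcal AZ_2\subseteq Z_1$ and $\mathcal A$ acts nontrivially on $Z_1$ and on $H/Z_2$. This contradicts Lemma 3.1 with $Z=Z_2$ and $W=Z_1^\perp$. ∎

### 3.3. The case where neither $\mathcal A$ nor $\mathcal A^*$ is thin

Two joint eigenvectors with different characters would span a two-dimensional invariant subspace on which $\mathcal A$ is nonscalar. By Lemma 3.1, $\mathcal A$ would be thin. So the joint eigenvectors, together with $0$, form a closed subspace $X$. The algebra $\widetilde{\mathcal A}$ acts on $X$ by a character $\alpha$.

Likewise, the joint eigenvectors of $\mathcal A^*$, together with $0$, form a closed subspace $Y^\perp$. The subspace $Y$ is invariant, and $\widetilde{\mathcal A}$ acts on $H/Y$ by a character $\beta$. We set $\alpha=0$ if $X=0$, and $\beta=0$ if $Y=H$.

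Thus $\mathcal A\subseteq\mathcal U(X,Y)$, and it remains to prove $J(X,Y)\subseteq\mathcal A$. Since neither algebra is thin, $\dim Y\ge3$ and $\dim X^\perp\ge3$. By Lemma 3.1, every invariant subspace lies in $X$ or contains $Y$. Hence
$$[\widetilde{\mathcal A}x]\supseteq Y\quad(x\notin X),\qquad[\widetilde{\mathcal A}^*y]\supseteq X^\perp\quad(y\notin Y^\perp).\tag{3.3}$$

**Case 1: $\dim X\ge2$ and $\dim Y^\perp\ge2$.** Let $a\in\ker\beta$ and $b\in\ker\alpha$. For typical $u$, take $c$ as in (3.2).

Taking $x=y\ne0$ in $X\cap u^\perp$ gives $\alpha(c)=0$. Taking $x=y\ne0$ in $Y^\perp\cap u^\perp$ gives $\beta(c)=0$. So $c-a(u\otimes u)b\in J(X,Y)$. Since $u\notin Y\cup X^\perp$, (F2) gives $a(u\otimes u)b=c\in\mathcal A$.

A nonzero vector orthogonal to $(\ker\beta)H$ is a joint eigenvector of $\mathcal A^*$, so $[(\ker\beta)H]=Y$. Similarly $[(\ker\alpha)^*H]=X^\perp$. Now (F3) gives $J(X,Y)\subseteq\mathcal A$.

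**Case 2: $\dim X\le1$ or $\dim Y^\perp\le1$.** Passing to adjoints if necessary, assume $\dim X\le1$. Then $M=Y/(X\cap Y)$ has dimension at least two. By (3.3), it has no nontrivial invariant subspace.

The ideal $\mathcal I=\ker\alpha\cap\ker\beta$ of $\widetilde{\mathcal A}$ lies in $J(X,Y)$. It does not annihilate $M$. Otherwise the finite-dimensional commutative algebra $\widetilde{\mathcal A}/\mathcal I$ would act on $M$ and have a joint eigenvector there. Choose $j\in\mathcal I$ and $y_1\in Y$ with $jy_1\notin X$.

Since $Y\not\subseteq X$, the algebra $\mathcal A$ is nonscalar on $Y$, and $\mathcal A^*$ is nonscalar on $X^\perp$. Lemma 3.1 gives a finite-rank $c_0\in\mathcal A$ with $c_0Y\not\subseteq X$. By (3.3), there is $a\in\widetilde{\mathcal A}$ such that
$$c=c_0aj\in\mathcal A\cap\mathcal I\quad\text{satisfies}\quad z=cy_1\notin X.$$

The space $c\widetilde{\mathcal A}z$ is finite-dimensional, hence closed. By (3.3) it contains $cY$, which contains $z$. So $ca'$ has eigenvalue $1$ for some $a'\in\widetilde{\mathcal A}$. The corresponding spectral idempotent $e$ is a polynomial in $ca'$ without constant term. It is therefore a nonzero finite-rank idempotent in $\mathcal A\cap\mathcal I$.

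We have $eH\subseteq Y$ and $eH\cap X=0$. By (3.3), $e\widetilde{\mathcal A}e$ acts irreducibly on $eH$. Burnside's theorem gives a rank-one idempotent $x\otimes y\in e\widetilde{\mathcal A}e\subseteq\mathcal A$. Here $x\in Y\setminus X$, and $y\notin Y^\perp$ because $\langle x,y\rangle=1$.

Thus $\mathcal A$ contains $ax\otimes b^*y$ for all $a,b\in\widetilde{\mathcal A}$. By (3.3) and (F3), it contains $J(X,Y)$.

In both cases $\mathcal A$ is standard.

### 3.4. The thin case

Passing to adjoints if necessary, assume that $\mathcal A$ is thin. Let $\beta$ be the character by which $\widetilde{\mathcal A}$ acts on the quotient. Put
$$\mathcal A_0=\ker\beta,\qquad Y=[\mathcal A_0H].$$
Then $\dim Y\le2$, and $\mathcal A_0$ is weak\*-closed. When $\dim H=3$, Lemma 3.2 allows us to arrange that $\mathcal A_0=\mathcal A$.

For $a,b\in\mathcal A_0$ and $u\in\Omega\setminus Y$, there is $z\in Y$ with
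$$a(u\otimes u)b+z\otimes u\in\mathcal A\cap\mathcal A_0.\tag{3.4}$$
To see this, take $c$ from (3.2). If $\dim H\ge4$, choosing $x=y\ne0$ orthogonal to $Y+\mathbb Cu$ gives $\beta(c)=0$. If $\dim H=3$, then $\beta(c)=0$ automatically. Now apply (F2) to $c-a(u\otimes u)b$.

Let $X_0$ be the common kernel of $\mathcal A_0$. If $X_0\ne0$, then $z=0$ in (3.4) whenever $u\notin X_0^\perp$. By (F3),
$$J(X_0,Y)\subseteq\mathcal A\subseteq J(X_0,Y)+\mathbb CI,$$
so $\mathcal A$ is standard. **Assume from now on that $X_0=0$.**

The algebra $\mathcal A$ is either $\widetilde{\mathcal A}$ or the kernel of a character of $\widetilde{\mathcal A}$. So it contains every nilpotent element of $\widetilde{\mathcal A}$.

If $\dim Y=1$, then $\mathcal A_0=J(0,Y)$, since $\mathcal A_0$ is closed and $X_0=0$. Hence $J(Y,Y)\subseteq\mathcal A\subseteq\mathcal U(Y,Y)$, and $\mathcal A$ is standard. So assume $\dim Y=2$, and put $\mathcal D=\mathcal A_0|_Y$.

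We use the elementary fact that a linear space of singular $2\times2$ matrices has either a common kernel vector or all its ranges in one line.

**Step 1. If $x\ne0$ is not a joint eigenvector, then $\mathcal A_0x=Y$.**

Suppose $0\ne y\in Y$ is orthogonal to $\mathcal A_0x$. The invariant subspace $Z=\mathbb Cx+\mathcal A_0x$ satisfies $\mathcal A_0Z\perp y$. Choose $a,b\in\mathcal A_0$ with $a^*y\ne0$ and $b|_Z$ nonscalar.

For typical $u$ we have $\langle au,y\rangle\ne0$, and (F1) gives $x'\in Z\cap u^\perp$ with $\langle bx',u\rangle\ne0$. The operator (3.4) sends $x'$ to $\langle bx',u\rangle au$. This vector is not orthogonal to $y$, a contradiction.

**Step 2. $I_Y\in\mathcal D$.**

The algebra $\mathcal D$ has no common kernel vector. So the claim is clear if $\mathcal D$ consists of scalars. Otherwise Step 1 gives $x\in Y$ with $\mathcal Dx=Y$. Then $\mathcal D$ contains an invertible element, and hence contains $I_Y$ by Cayley–Hamilton.

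**Step 3. $\mathcal A_0=\mathcal E(Y,\mathcal D)$.**

Choose $e\in\mathcal A_0$ with $e|_Y=I_Y$. It is an idempotent with range $Y$. Put
$$\mathcal R=\mathcal A_0(I-e)=\mathcal A_0\cap J(Y,Y).$$
We must prove $\mathcal R=J(Y,Y)$.

A nonzero $x\in\ker e$ is not a joint eigenvector, since otherwise $\mathcal A_0x\subseteq Y\cap\mathbb Cx=0$. So $\mathcal Rx=Y$ by Step 1. Therefore $\mathcal Rx=Y$ for every $x\notin Y$, which gives
$$[\mathcal R^*y]=Y^\perp\qquad(0\ne y\in Y).\tag{3.5}$$

Suppose first that $\mathcal D=\mathbb CI_Y$. Apply (3.4) with $a=e$ and $b\in\mathcal R$. The operator $(z\otimes u)|_Y$ is scalar and has rank at most one, so it is zero. Thus $z=0$ for typical $u$. By (F3) and (3.5), $\mathcal R=J(Y,Y)$.

Otherwise $\mathcal D$ contains a rank-one operator $y_1\otimes y_2$. Normalize $y_1$ and complete it to an orthonormal basis $y_1,y_3$ of $Y$. For $r\in\mathcal R$, the space $\mathcal R$ contains both
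$$(y_1\otimes y_2)r=y_1\otimes r^*y_2\qquad\text{and}\qquad r=y_1\otimes r^*y_1+y_3\otimes r^*y_3.$$
By (3.5), the first formula gives $y_1\otimes Y^\perp\subseteq\mathcal R$. The second then gives $y_3\otimes Y^\perp\subseteq\mathcal R$. Again $\mathcal R=J(Y,Y)$.

**Step 4. $\mathcal A$ is standard or exceptional.**

Suppose $\mathcal A$ is $\mathcal A_0$ or $\widetilde{\mathcal A}$. If $\dim\mathcal D=2$, it is exceptional. If $\dim\mathcal D$ is $1$, $3$ or $4$, it is standard for the pair $(X,Y)$, where $X$ is respectively $Y$, the invariant line of $\mathcal D$, or $0$.

Otherwise $\mathcal A$ is the kernel of a character different from $\beta$. It contains $J(Y,Y)$, whose elements are nilpotent. So $\mathcal D'=(\mathcal A\cap\mathcal A_0)|_Y$ is an ideal of codimension one in $\mathcal D$. If $\mathcal D=\mathbb CI_Y$, then $\mathcal A$ is standard for $(Y,Y)$.

If $\mathcal D\ne\mathbb CI_Y$, choose $b\in\mathcal A_0$ nonscalar on $Y$. A typical $u$ is not a joint eigenvector, so $\mathcal A_0u=Y$. By (F1) there is $x\in Y\cap u^\perp$ with $\langle bx,u\rangle\ne0$. Applying the operators (3.4) to $x$, as $a$ varies, gives $\mathcal D'x=Y$.

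The proper ideal $\mathcal D'$ consists of singular matrices. It therefore kills a line $X\subset Y$. Since $\dim\mathcal D'\ge2$, it consists of all operators on $Y$ that kill $X$. As $\mathcal D=\mathcal D'+\mathbb CI_Y$, we obtain
$$J(X,Y)\subseteq\mathcal A\subseteq\mathcal U(X,Y).$$

This completes the proof that (1)–(5) are equivalent.

### 3.5. Finite-rank corners

Clearly (2) implies (6), and the two are identical in finite dimensions. Let $H$ be infinite-dimensional, and let $\mathcal A$ be WOT-closed and satisfy (6). Fix $a,b\in\mathcal A$ and a unit vector $u$.

Let $F\ni u$ be a finite-dimensional subspace with $\dim F\ge4$. Then $P_F\mathcal AP_F$ is a projection compressible algebra on $F$, so it is standard or exceptional. Apply (3.1) to it with $t=u\otimes u$. We obtain $c_F\in P_F\mathcal AP_F$ with $\|c_F\|\le16\|a\|\|b\|$ and
$$\langle c_Fx,y\rangle=\langle bx,u\rangle\langle au,y\rangle\qquad(x,y\in F\cap u^\perp).$$

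Let $c$ be a WOT cluster point of the bounded net $(c_F)$. For each finite-dimensional $G$, the operators $P_Gc_FP_G$ eventually lie in the finite-dimensional space $P_G\mathcal AP_G$. Hence so does $P_GcP_G$. It follows that $c$ lies in the WOT closure of $\mathcal A$, so $c\in\mathcal A$.

The operator $c$ satisfies (3.2). With $P=P_{u^\perp}$, this gives $PaPbP=P(ab-c)P$. So (1) holds, and Theorem B is proved. ∎

**Norm closure does not suffice for (6) ⇒ (2).** Let $L$ be an infinite-dimensional Hilbert space, $H=L\oplus L$ and $Q=I\oplus0$. Put
$$\mathcal A=\mathcal K(H)+\mathbb CI+\mathbb CQ,$$
where $\mathcal K(H)$ denotes the compact operators. Every finite-rank corner of this C\*-algebra is a full matrix algebra.

Let $T$ be a positive contraction on $L$ with three distinct eigenvalues of infinite multiplicity. Compress $\mathcal A$ to the range of the isometry
$$h\mapsto\big(T^{1/2}h,\ (I-T)^{1/2}h\big).$$
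The corner is unitarily equivalent to $\mathcal K(L)+\mathbb CI+\mathbb CT$, which does not contain $T^2$. So the failure anticipated in [2, §7.2] does occur for norm-closed algebras, while Theorem B excludes it for WOT-closed ones.
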